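# Vector-valued Al-Salam–Carlitz polynomials and their matrix weight

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the Baker–Forrester orthogonality theorem for multivariable Al-Salam–Carlitz polynomials to polynomials with values in an arbitrary irreducible module $V_\lambda$ of the type $A$ Hecke algebra. We find the exact range of $t$ for which the inner product is positive definite, evaluate the norms, and determine the orthogonality measure throughout that range. The measure is a discrete matrix weight whose ranks are Littlewood–Richardson coefficients.

## 1. Previous results and what is new

Baker and Forrester [2] proved that their symmetric polynomials $U^{(a)}_\kappa(x;q,t)$ are orthogonal for a Jackson integral when $t=q^k$, $k$ a positive integer. They evaluated the norms and the total mass, a $q$-Mehta integral. The strongest related results known to me are these.

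* **Symmetric scalar polynomials.** Stokman [14] proved orthogonality and evaluated the norms for all $0<t<1$, in the larger big $q$-Jacobi family. Olshanski [12] passed to infinitely many variables. Byun and Forrester [4] evaluated the averages of Macdonald polynomials.
* **Nonsymmetric scalar polynomials.** Baker and Forrester [3] proved orthogonality and evaluated the norms for positive integers $k$.
* **Vector-valued polynomials.** Dunkl and Luque [7] constructed $V_\lambda$-valued Macdonald polynomials. Dunkl [6] constructed a graded inner product for them and studied its positivity in terms of the largest hook length. That form is defined algebraically, and multiplication by $x_i$ is not symmetric for it.
* **Matrix weights at $q=1$.** Dunkl [5] computed Gaussian matrix weights for dihedral groups. Shelley-Abrahamson [13] proved their existence, as distributions, for all finite Coxeter groups.

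We prove the Al-Salam–Carlitz orthogonality theorem for every shape $\lambda$, on the whole positive definite range of $t\ne1$. The theorem of [2] is the case of one row, integer $k$ and symmetric polynomials (Section 6).

The main new result is Theorem 2, which determines the matrix weight. Theorem 1 builds on the graded theory of [6, 7], which we rederive in mirror-image conventions. We do not treat the two additional big $q$-Jacobi parameters.

## 2. Statements

Fix $n\ge2$, $0<q<1$, $a<0$ and $t=q^k$ with $k\in\mathbb R\setminus\{0\}$. Put
$$\delta=t^{1/2}-t^{-1/2},\qquad p(z)=(1-z)(1-z/a),\qquad \rho(z)=\frac{(1-tz)(1-z/t)}{(1-z)^2}.$$
Let $H$ be the real Hecke algebra generated by $T_1,\dots,T_{n-1}$, with the braid relations and $T_i-T_i^{-1}=\delta$. Put $\sigma=T_{n-1}\cdots T_1$ and $\bar\sigma=T_1\cdots T_{n-1}$.

Fix a partition $\lambda$ of $n$ with largest hook length $h$. Write $c(b)$ for the content (column minus row) of a box $b$. Call $t$ **admissible** if

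* $k<1/h$ whenever $\lambda$ has at least two rows, and
* $k>-1/h$ whenever $\lambda$ has at least two columns.

Take $V=V_\lambda$ in Young's orthogonal form. It has an inner product $(\,,)$ and an orthonormal basis $e_S$ indexed by standard tableaux. The generator $T_i$ acts by a symmetric matrix $\tau_i$. The matrices $L_1=1$, $L_{i+1}=\tau_iL_i\tau_i$ satisfy $L_ie_S=t^{c(b)}e_S$, where $S(b)=i$. Set
$$C=\tau_{n-1}\cdots\tau_1,\qquad R_i(y,z)=\tau_i-\frac{\delta z}{z-y},\qquad x^+=(qx_n,x_1,\dots,x_{n-1}).$$
Then $R_i(y,z)R_i(z,y)=\rho(y/z)$.

On $M=\mathbb R[x_1,\dots,x_n]\otimes V$, let $X_i$ be multiplication by $x_i$, and define
$$(T_if)(x)=R_i(x_i,x_{i+1})f(s_ix)+\frac{\delta x_{i+1}}{x_{i+1}-x_i}f(x),\qquad (\omega f)(x)=Cf(x^+),\tag{1}$$
where $s_i$ exchanges $x_i$ and $x_{i+1}$. Thus $M$ is the module induced from $V$ to the algebra generated by $H$ and the $X_i$. Put
$$X=X_1,\qquad Y=\sigma^{-1}\omega,\qquad D=X^{-1}(1-Y),\qquad D^\sharp=X^{-1}\bigl(1-p(X)Y^{-1}\bigr).$$
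At $x_i=0$ we have $(T_i^{-1}f)(x)=\tau_i^{-1}f(s_ix)$. Hence $Yf=f$ at $x_1=0$, so $D$ and $D^\sharp$ preserve $M$.

The $q$-Dunkl operators $D_1=D$, $D_{i+1}=T_i^{-1}D_iT_i^{-1}$ lower degree and commute (Section 3). Define
$$\mathcal E_s=\prod_{i=1}^n(sD_i;q)_\infty,\qquad \mathcal E=\mathcal E_1\mathcal E_a.$$

**Tableaux** (compare [15]). Let $|\mu|+|\nu|=n$. A *tableau* on the disjoint union $\mu\sqcup\nu$ is a filling $P$ by positive integers that are pairwise incongruent modulo $n$ and increase along rows and columns. Write $P(b)=i(b)+n\alpha(b)$ with residue $1\le i(b)\le n$. Define $x(P)\in\mathbb R^n$ by
$$x(P)_{i(b)}=\begin{cases}q^{\alpha(b)}t^{c(b)},&b\in\mu,\\ a\,q^{\alpha(b)}t^{c(b)},&b\in\nu.\end{cases}$$
Standard tableaux are those with $\alpha=0$. We have $x(P+1)=x(P)^+$. The filling $s_iP$ exchanges the residues $i,i+1$ and keeps $\alpha$. It is a tableau unless these residues occur as consecutive entries in adjacent boxes.

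A nonstandard tableau $P$ has a *predecessor* $P'$. If $1$ is not an entry, then $P'=P-1$. Otherwise $P'=s_iP$, where $i+1$ is the least residue with $\alpha>0$. Taking predecessors leads to a standard tableau.

For tableaux on $\lambda=\lambda\sqcup\varnothing$, put $E_S=e_S$ if $S$ is standard. In the two cases above put, respectively,
$$E_P=X\omega^{-1}E_{P'},\qquad E_P=\Bigl(T_i-\frac{\delta y_{i+1}}{y_{i+1}-y_i}\Bigr)E_{P'},\quad y=x(P').\tag{2}$$
These are vector-valued Macdonald polynomials. The **vector-valued Al-Salam–Carlitz polynomials** are $U_P=\mathcal EE_P$. Finally, let
$$\operatorname{Inv}(P)=\{(b,b',m): m\in\mathbb Z_{\ge1},\ P(b)>P(b')+nm\}.$$

**Theorem 1.** There is a unique symmetric bilinear form $\langle\,,\rangle$ on $M$ that extends $(\,,)$, makes all $X_i$ and $T_i$ symmetric, and satisfies the summation by parts rule
$$\langle Df,g\rangle=\langle f,D^\sharp g\rangle.\tag{3}$$
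It is positive definite if and only if $t$ is admissible. In that case the $U_P$ form an orthogonal basis of $M$, and
$$\langle U_P,U_P\rangle=\prod_{b\in\lambda}(-at^{-c(b)})^{\alpha(b)}q^{-\binom{\alpha(b)}2}(qt^{c(b)};q)_{\alpha(b)}\prod_{(b,b',m)\in\operatorname{Inv}(P)}\rho\bigl(q^mt^{c(b)-c(b')}\bigr).\tag{4}$$

**Theorem 2.** Let $t$ be admissible. Let $\Lambda$ be the set of points $x(P)$, where $P$ is a tableau on a pair $\mu\sqcup\nu$ with Littlewood–Richardson coefficient $c^\lambda_{\mu\nu}>0$. There are unique positive semidefinite matrices $W(x)$ such that
$$\langle f,g\rangle=\sum_{x\in\Lambda}\bigl(f(x),W(x)g(x)\bigr),$$
and their ranks are
$$\operatorname{rank}W(x(P))=c^\lambda_{\mu\nu}.$$
Set $W=0$ off $\Lambda$. Then:

* **(W1)** $\rho(x_i/x_{i+1})\,W(s_ix)=R_i(x_i,x_{i+1})\,W(x)\,R_i(x_i,x_{i+1})$ for $x\in(\mathbb R^\times)^n$ with $x_i\ne x_{i+1}$.
* **(W2)** $p(qx_n)\,W(x^+)=q\,C^\top W(x)\,C$.
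* **(W3)** ($q$-Mehta evaluation.) For $S$ standard on $\lambda\sqcup\varnothing$,
$$W(x(S))=\frac{e_Se_S^\top}{\prod_{b\in\lambda}(at^{-c(b)};q)_\infty}.$$
* **(W4)** For $x'\in(\mathbb R^\times)^{n-1}$ and $z\ne0$, the limit $F(z;x')=\lim_{m\to\infty}W(q^mz,x')/|q^mz|$ exists, and
$$\sum_{z\in\mathbb R^\times/q^{\mathbb Z}}\operatorname{sgn}(z)\,F(z;x')=0.$$

These rules compute every $W(x)$ by the finite recursion of Section 5.6. Its steps use only linear algebra and convergent infinite products of explicit rational matrices.

## 3. Operator identities

Directly from (1),
$$T_iX_iT_i=X_{i+1},\qquad \omega X_1=qX_n\omega,\qquad \omega X_{i+1}=X_i\omega.$$
Also, $\Gamma=\omega$ satisfies
$$\Gamma T_{i+1}=T_i\Gamma\quad(1\le i\le n-2),\qquad \Gamma^2T_1=T_{n-1}\Gamma^2,\tag{5}$$
because $\sigma$ satisfies (5) in the braid group.

We use Bernstein's standard construction [11], which does not require $\Gamma$ to be invertible. If (5) holds and $\epsilon=\pm1$, then
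$$Z_1=T_1^\epsilon\cdots T_{n-1}^\epsilon\Gamma,\qquad Z_{i+1}=T_i^{-\epsilon}Z_iT_i^{-\epsilon}$$
commute with each other, and $T_i$ commutes with every $s_i$-invariant polynomial in them. In particular, $Y_1=Y$ and $Y_{i+1}=T_iY_iT_i$ commute. We have $Y_n=\omega\bar\sigma$ and $Y_i|_V=L_i$.

Equation (5) also gives
$$\omega\,T_1YT_1^{-1}=T_1^{-1}\cdots T_{n-2}^{-1}\,\omega^2T_1^{-1}=Y\omega.\tag{6}$$
Let $\Phi=X\omega^{-1}$ be the Knop–Sahi raising operator, and let $A=\bar\sigma^{-1}D$. From (5), (6) and $X_n=\sigma X\bar\sigma$ we obtain
$$\Phi T_i=T_{i+1}\Phi,\qquad \Phi^2T_{n-1}=T_1\Phi^2,\tag{7}$$
$$Y_{i+1}\Phi=\Phi Y_i,\qquad Y_1\Phi=q\Phi Y_n,\tag{8}$$
$$A\Phi=Y_n^{-1}-q,\qquad \Phi A=q(Y^{-1}-1).\tag{9}$$
On Laurent polynomials, therefore,
$$A=q\Phi^{-1}(Y_1^{-1}-1),\qquad A^2=q^2\Phi^{-2}(Y_1^{-1}-1)(Y_2^{-1}-1).$$
So $\Gamma=A$ satisfies (5), and $AY_{i+1}=Y_iA$, $AY_1=qY_nA$. Consequently the $D_i$ commute, and $\mathcal E_s$ commutes with $H$ and $A$.

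We have
$$D_2=X_2^{-1}(1-T_1YT_1^{-1}),\qquad D_n=X_n^{-1}(1-\omega\sigma^{-1})=A\sigma^{-1}.$$
With (5) and (6), this yields
$$D_i\omega=\omega D_{i+1}\quad(i<n),\qquad D_n\omega=q\omega D_1.\tag{10}$$

Finally, let $Z_i$ stand for either $X_i$ or $Y_i$, and put $\Theta_i=T_i(Z_{i+1}-Z_i)-\delta Z_{i+1}$. For any form making $T_i$ and the $Z_j$ symmetric, the standard intertwiner identities read
$$\Theta_if(Z)=f(s_iZ)\Theta_i,\qquad \Theta_i^*\Theta_i=(Z_{i+1}-tZ_i)(Z_{i+1}-t^{-1}Z_i).\tag{11}$$

**Lemma 3.** Let $t$ be admissible. Consider tableaux $P$ on pairs $\mu,\nu\subseteq\lambda$ of any fixed total size.

1. $0<qt^{c(b)}<1$ for $b\in\lambda$.
2. If $b,b'$ lie in the same diagram, $P(b)>P(b')$ and $m\ge1$, then $m+k(c(b)-c(b'))>|k|$.
3. The point $x=x(P)$ determines $\mu$, $\nu$ and $P$.
4. $x_i\ne x_{i+1}$ and $\rho(x_i/x_{i+1})\ge0$, with equality exactly when $s_iP$ is not a tableau.

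*Proof.* Suppose $|k|<1/h$. Contents in $\lambda$ differ by at most $h-1$. This gives 1 and 2, and shows that $\alpha+kc$ determines $(\alpha,c)$. So $x$ determines every entry together with its diagram and its diagonal. Entries increase along diagonals, which gives 3.

Otherwise $\lambda$ is a row with $k>0$ or a column with $k<0$. Then $kc(b)$ is nonnegative and strictly increases along each diagram, in steps of $|k|$. Thus $\alpha(b)+kc(b)$ also strictly increases, and 1–3 follow.

For 4, note that $\rho(z)>0$ for $z<0$, and that $\rho(q^e)>0$ for $|e|>|k|$. By 2, only the case of consecutive entries in one diagram remains. Their contents are distinct, and differ by $1$ exactly when the boxes are adjacent. ∎

## 4. Proof of Theorem 1

### 4.1. The graded form

Let $\mathcal A$ be the abstract algebra generated by $H$ and $\Phi$ subject to (7). The natural map $\mathcal A\otimes_HV\to M$ is onto, since $\Phi M=X_1M$ and $X_{i+1}M=T_iX_iM$. By Bernstein's construction, $\mathcal A$ is spanned over $H$ by monomials in $n$ commuting elements of degree one. Comparing dimensions in each degree shows that the map is an isomorphism.

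Since $A$ satisfies (5), there is an anti-homomorphism $u\mapsto u^\dagger$ from $\mathcal A$ to $\operatorname{End}M$ with $T_i^\dagger=T_i$ and $\Phi^\dagger=-aA$. Define
$$[uv,g]=\bigl(v,(u^\dagger g)(0)\bigr)\qquad(u\in\mathcal A,\ v\in V,\ g\in M).$$
Different degrees are orthogonal, the $T_i$ are symmetric, and $[\Phi f,g]=-a[f,Ag]$.

The $Y_i$ are also symmetric. To see this, let $*$ be the anti-involution fixing the generators $T_i,Y_i$ of the affine Hecke algebra. We show $[uf,g]=[f,u^*g]$ by induction on degree.

In degree zero this is clear. For $f=\Phi f'$ and $u$ a monomial in the $Y_i$, it follows from (8), the corresponding relations for $A$, and induction. The algebra is spanned by elements of $H$ times such monomials, and the positive degree part of $M$ is $H\Phi M$. The general case follows.

Now let $t$ be admissible. By (8) and (11), $E_P$ has $Y$-eigenvalues $x(P)$. With $y=x(P')$, the two steps in (2) have the following effects.

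* The first multiplies $[E,E]$ by $-a(y_n^{-1}-q)$, by (9). It raises one $\alpha(b)$ by one and preserves $\operatorname{Inv}$.
* The second multiplies $[E,E]$ by $\rho(y_i/y_{i+1})$, by (11). It adds exactly one triple $(b,b',m)$ to $\operatorname{Inv}$, and $y_i/y_{i+1}=q^mt^{c(b)-c(b')}$.

Thus $[E_P,E_P]$ is the right side of (4), which is positive by Lemma 3.

A tableau on $\lambda$ is specified by its set of entries, equivalently a vector in $\mathbb Z_{\geq0}^n$, and its standardization. So in each degree the number of $E_P$ equals the dimension. Their eigenvalues are distinct, so they form an orthogonal basis. Hence $[\,,]$ is symmetric and positive definite.

### 4.2. Existence and uniqueness

Keep $t$ admissible for the moment. By (10), $\omega^{-1}\mathcal E_s\omega=\mathcal E_s(1-sD)^{-1}$. This proves the first of the identities
$$\mathcal E_s\omega^{-1}\mathcal E_s^{-1}=(1-sD)\omega^{-1},\qquad \mathcal E_s\Phi\mathcal E_s^{-1}=(X-s)\omega^{-1}.\tag{12}$$
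For the second, conjugate $\Phi A=q(\omega^{-1}\sigma-1)$ and use (10):
$$\mathcal E_s\Phi\mathcal E_s^{-1}A=\Phi A-sqD\omega^{-1}\sigma=(\Phi-s\omega^{-1})A.$$
The operator $A$ is onto, by (9) and Lemma 3, so it can be cancelled.

Write $\widehat Z=\mathcal EZ\mathcal E^{-1}$ and $B=(1-D)(1-aD)$. From (12) and $X=\Phi\omega$,
$$\widehat\Phi=(X-1-a+aD)\omega^{-1}=-aD^\sharp\sigma^{-1},\qquad \widehat YB=Y,\qquad \widehat XB=X-1-a+aD.\tag{13}$$
Therefore
$$\bigl(\widehat X+(1+a)\widehat Y-a\widehat YD\bigr)B=X-(1-Y)(1+a-aD)=XB.$$
Since $X=\Phi\sigma Y$, its adjoint for $[\,,]$ is $X^\dagger=-aYD$. We have proved
$$\mathcal E^{-1}X\mathcal E=X+X^\dagger+(1+a)Y.\tag{14}$$

Define $\langle f,g\rangle=[\mathcal E^{-1}f,\mathcal E^{-1}g]$. The $T_i$ are symmetric for this form. By (14) so is $X$, and hence every $X_i$. By (13), the adjoint of $D=\bar\sigma A$ is $(-a)^{-1}\widehat\Phi\sigma=D^\sharp$. Positivity, orthogonality and (4) follow from Section 4.1.

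All matrix entries in the basis $x^\alpha e_S$ are real analytic in $t>0$. The symmetry and adjointness identities therefore hold for every $t$.

For uniqueness, the top degree part of $D^\sharp$ is $-a^{-1}XY^{-1}$, so $M=V+HD^\sharp M$. Since $DV=0$, any form as in the theorem has $V\perp HD^\sharp M$. This determines $\langle v,\cdot\rangle$ for $v\in V$. Symmetry of the $X_i$ determines the rest.

### 4.3. Admissibility is necessary

Suppose $\langle\,,\rangle$, and hence $[\,,]$, is positive definite. Run the recursion (2). We claim that at each step of the second kind $\Theta_iE_{P'}\ne0$.

If $y_i=y_{i+1}$, this follows from $\delta\ne0$. Otherwise, map $M=\mathcal A\otimes_HV$ to the module induced from $V$ to the extended affine Hecke algebra. By the Iwahori–Matsumoto basis, that module is $\bigoplus_wT_w\otimes V$, over extended affine permutations with $w(1)<\dots<w(n)$.

Let $w(1),\dots,w(n)$ be the entries of $P$ in increasing order, and let $S$ be its standardization. The length of $w$ is $|\operatorname{Inv}(P)|$, so the recursion spells a reduced word for $w$. Thus $E_P$ maps to $T_w\otimes e_S$ plus shorter terms, and is nonzero. This proves the claim.

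By positivity and (11), no step has $y_i=y_{i+1}$, and every triple in every $\operatorname{Inv}(P)$ satisfies
$$|m+k(c(b)-c(b'))|>|k|.\tag{15}$$

Suppose $\lambda$ has at least two rows and $k\ge1/h$. Add $2n$ to the last row of a standard tableau, and let $b$ be the first box of that row. Then $(b,b',1)$ lies in $\operatorname{Inv}$ for every $b'$ in an earlier row. The difference $j=c(b')-c(b)$ takes all values $1,\dots,h-1$. Since $0<1/k\le h$, one such $j$ has $|1-kj|\le k$. This contradicts (15).

For at least two columns and $k\le-1/h$, use the last column in the same way. ∎

## 5. Proof of Theorem 2

Let $\mathcal H$ be the completion of $(M,\langle\,,\rangle)$.

For the graded form, the $Y_i$ are diagonal and bounded. The $T_i$ are bounded because they are symmetric and satisfy a quadratic equation. By (9),
$$(\Phi Y_n)^\dagger\Phi Y_n=-aY_n(1-qY_n),$$
so $X=\Phi Y_n\bar\sigma^{-1}$ is bounded for that form. By (14), the $X_i$ are bounded commuting self-adjoint operators on $\mathcal H$.

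From $Y=1-XD$ and (3) we get $Y^*=X^{-1}p(X)Y^{-1}X$. Since $\omega=\sigma Y$,
$$\omega^*=q^{-1}p(X_1)\omega^{-1},\qquad \omega^*\omega=q^{-1}p(X_1),\qquad \omega\omega^*=q^{-1}p(qX_n).\tag{16}$$
In particular $\omega$ is bounded.

Let $\Pi$ be the joint spectral measure of the $X_i$. Put $(v,W(\cdot)w)=\langle\Pi(\cdot)v,w\rangle$ for $v,w\in V$. Then $W$ is a compactly supported positive matrix measure, determined by its moments, and $\langle f,g\rangle=\int(f,dW\,g)$. The joint eigenspace at $x$ is $\mathcal H_x=\Pi(\{x\})V$. Its dimension is the rank of the atom $W(x)$.

### 5.1. There is no mass on the coordinate hyperplanes

For $I\subseteq\{1,\dots,n\}$, let $\mathcal H_I$ be the spectral subspace on which exactly the coordinates in $I$ vanish.

If $i\in I$ and $i+1\notin I$, then $T_i^{-1}$ maps $\mathcal H_I$ onto $\mathcal H_{s_iI}$. Indeed, $X_{i+1}T_i^{-1}=T_iX_i$, and $T_i$ commutes with $X_i^2+X_{i+1}^2$ and the other $X_j$. This map is isometric, because $T_i^{-2}=1-\delta T_i^{-1}$ and the two subspaces are orthogonal. It therefore suffices to treat $I=\{1,\dots,m\}$ with $m\ge1$.

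Let $\xi\in\mathcal H_I$. It is orthogonal to $XM\supseteq(1-Y)M$, so $\xi=Y^*\xi=\omega^*\bar\sigma^{-1}\xi$. The vector $\bar\sigma^{-1}\xi$ lies in $\ker X_n$ and has the same norm as $T_{m-1}^{-1}\cdots T_1^{-1}\xi$. By (16),
$$q\|\xi\|^2=\langle\xi,J^{-1}\xi\rangle,\qquad J=T_1\cdots T_{m-1}T_{m-1}\cdots T_1.$$

The space $\mathcal H_I$ is densely spanned by polynomials in $X_{m+1},\dots,X_n$ applied to projections of vectors $v\in V$. On these, $T_1,\dots,T_{m-1}$ act through $v$. On $V$, the element $J$ is conjugate to $L_m$. So its eigenvalues on $\mathcal H_I$ are among the $t^{c(b)}$. Lemma 3 gives $J^{-1}>q$ there, and hence $\xi=0$.

### 5.2. The finite-dimensional part

Put $\overline M=M/Hp(X)M$. This is the module induced from $V$ to the cyclotomic Hecke algebra with relation $p(X_1)=0$.

We use the following standard facts [1]. Since $a<0<t$, this algebra is split semisimple. Its simple modules $S^{\mu\nu}$ are indexed by pairs with $|\mu|+|\nu|=n$. Each has a basis of $X$-eigenvectors with eigenvalues $x(S)$, for $S$ standard on $\mu\sqcup\nu$. Its restriction to $H$ is induced from $V_\mu\otimes V_\nu$. Frobenius reciprocity gives
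$$\overline M\cong\bigoplus_{\mu,\nu}(S^{\mu\nu})^{\oplus c^\lambda_{\mu\nu}}.\tag{17}$$

**Lemma 4.** Every linear functional on $M$ that factors through $\overline M$ is bounded.

*Proof.* Write such a functional as $\ell(\mathcal Ef)=[\xi,f]$, where $\xi=\sum_d\xi_d$ is a formal series of homogeneous terms. These series form a finite-dimensional $H$-stable space.

This space is also $A$-stable. By (13), $A\xi$ corresponds to $\ell\circ D^\sharp\sigma^{-1}$. Since $XD^\sharp g=g-p(X)Y^{-1}g$, the class of $D^\sharp g$ in $\overline M$ is $X^{-1}$ times the class of $g$. So this functional also factors through $\overline M$.

Choose a basis $\xi^j$ of the space and put $\beta_d=\sum_j[\xi^j_d,\xi^j_d]$. By (9),
$$Y_i^{-1}=u_i^\dagger(1+q^{-1}\Phi A)u_i,\qquad u_i=T_1^{-1}\cdots T_{i-1}^{-1}.$$
Stability under $u_i$ and $Au_i$ gives
$$\sum_{i,j}[\xi_d^j,Y_i^{-1}\xi_d^j]\le \mathrm{const}\cdot(\beta_d+\beta_{d-1}).$$
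A tableau of degree $d$ has some $\alpha(b)\ge d/n$. So in degree $d$ the operator $\sum_iY_i^{-1}$ is at least a fixed positive multiple of $q^{-d/n}$. Thus $\beta_d\le\beta_{d-1}/2$ for large $d$, and $\sum_d\beta_d<\infty$. ∎

Consequently
$$\mathcal K:=(Hp(X)M)^\perp=\{\xi\in\mathcal H:\ \omega u\xi=0\text{ for all }u\in H\}$$
is the full dual of $\overline M$. The second description uses (16). The eigenvalues of $X_1,\dots,X_n$ on $\mathcal K$ are the $x(S)$, with multiplicities $c^\lambda_{\mu\nu}$.

### 5.3. Support, ranks, (W1) and (W2)

Let $\mathcal H'$ be the closed span of the $\mathcal H_x$ with $x\in\Lambda$. It contains $\mathcal K$. It is stable under $\omega^*$, which maps $\mathcal H_x$ to $\mathcal H_{x^+}$. It is stable under the $T_i$, by (11) and part 4 of Lemma 3. Its orthogonal complement $\mathcal H''$ is therefore stable under $X_i$, $T_i$ and $\omega$.

Suppose $\mathcal H''\ne0$. Put $\mathbf X=X_1\cdots X_n$, and let $\vartheta$ be its norm on $\mathcal H''$. Section 5.1 gives $\vartheta>0$. Choose $0\ne\xi\in\mathcal H''$ in the spectral subspace $|\mathbf X|>q\vartheta$.

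The operator $\mathbf X$ commutes with $H$, and $\omega\mathbf X=q\mathbf X\omega$. So for $u\in H$, the vector $\omega u\xi\in\mathcal H''$ lies in the spectral subspace $|\mathbf X|>\vartheta$, and must vanish. Hence $\xi\in\mathcal K\subseteq\mathcal H'$, a contradiction. Thus $W$ is carried by $\Lambda$.

By (11), (16) and Lemma 3, the operator $\omega^*$ or $\Theta_i$ maps $\mathcal H_{x(P')}$ bijectively onto $\mathcal H_{x(P)}$. The sum of the $\mathcal H_{x(S)}$ over standard $S$ is $H$-stable and killed by $p(X)$, so it equals $\mathcal K$. This proves the rank formula.

For $v\in V$ we have $(\Theta_iv)(x)=(x_i-x_{i+1})R_i(x_i,x_{i+1})v$ and $\omega v=Cv$. Taking norms in
$$\Pi(\{x\})\Theta_iv=\Theta_i\Pi(\{s_ix\})v,\qquad \Pi(\{x\})\omega v=\omega\Pi(\{x^+\})v$$
gives (W1) and (W2).

We also record the ranges. Define
$$\mathcal N(x)=\{w\in V:\ f\mapsto(f(x),w)\text{ kills }Hp(X)M\}.$$
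By (17), this is zero unless $x=x(S)$ for a standard $S$, even for complex $x$ and $w$. For $x=x(S)$ it consists of the $S$-coordinates of the maps in $\operatorname{Hom}_H(V,S^{\mu\nu})$, so it is known by finite linear algebra. Since $\langle f,\Pi(\{x\})v\rangle=(f(x),W(x)v)$, Lemma 4 gives
$$\operatorname{range}W(x(S))=\mathcal N(x(S)).\tag{18}$$

### 5.4. Proof of (W3)

As in Aomoto's method, used in [2], we compare $a$ with $qa$ and let $a\to0$.

Put $\ell_a(f)=(\mathcal E_1^{-1}\mathcal E_a^{-1}f)(0)$, so that $\langle f,v\rangle=(\ell_a(f),v)$. The map $\ell_0$ is $H$-linear and is the identity on $V$. By (12), it kills $(X-1)M$. The map $f(x)v\mapsto f(L_1,\dots,L_n)v$ has the same properties. Since $M=V+H(X-1)M$, the two maps are equal.

Put $\mathbf X_a=\prod_i(X_i-a)$ and $\gamma=\prod_{b\in\lambda}t^{c(b)}$. Take the $n$th power of the second identity in (12), and use $\omega^{-n}\mathcal E_a\omega^n=\mathcal E_{qa}$. This gives $\mathcal E_a\mathbf X=\mathbf X_a\mathcal E_{qa}$. Hence
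$$\ell_a(\mathbf X_af)=\ell_0(\mathbf X\mathcal E_{qa}^{-1}f)=\gamma\,\ell_{qa}(f).$$
Displaying the dependence on $a$, we get $W_{qa}(x)=\gamma^{-1}\prod_i(x_i-a)\,W_a(x)$. In particular, for $S$ standard on $\lambda\sqcup\varnothing$,
$$W_{q^Na}(x(S))=\prod_{b\in\lambda}(at^{-c(b)};q)_N\;W_a(x(S)).$$

The positive measures $W_{q^Na}$ have total mass the identity. They are supported in the compact support of $W_a$, in which $x(S)$ is isolated. Their moments converge to those of $\ell_0$, which is the measure with an atom $e_Se_S^\top$ at each $x(S)$. Therefore $W_{q^Na}(x(S))\to e_Se_S^\top$, proving (W3).

### 5.5. Proof of (W4)

Write $x'=(x_2,\dots,x_n)$, and put
$$G(z)=R_1(z,x_2)\cdots R_{n-1}(z,x_n)\,C,\qquad r(z)=\prod_{j=2}^n\rho(z/x_j),$$
$$\overline R(z)=R_{n-1}(x_n,z)\cdots R_1(x_2,z)=r(z)\,CG(z)^{-1}.$$
Rules (W1) and (W2) give
$$\frac{W(qz,x')}{|qz|}=\frac{1}{p(qz)r(z)}\,G(z)^\top\,\frac{W(z,x')}{|z|}\,G(z)\tag{19}$$
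whenever the scalar factors are finite and nonzero. As $G$, $r$ and $p$ are $1+O(z)$, the limit $F(z;x')$ exists. It vanishes outside finitely many classes modulo $q^{\mathbb Z}$.

The formulas for $T_i$, $\omega^{\pm1}$, $D$ and $D^\sharp$ define continuous operators on $C^\infty(\mathbb R^n,V)$, by Hadamard's lemma. Polynomials are dense there, and $W$ has compact support. So (3) holds for smooth functions.

Take $f=\chi v$, where $v\in V$ and $\chi$ is smooth, equal to $1$ near $(0,x')$, and supported in the open $\varepsilon$-cube about that point. For small $\varepsilon$, this cube meets $\Lambda$ only in points $(z,x')$. Suppress $x'$ from the notation. For $|z|<\varepsilon$,
$$(Yf)(z)=G(z)f(qz),\qquad (Y^{-1}f)(z)=r(z/q)\,G(z/q)^{-1}f(z/q).$$
To see this, expand the factors $T_i^{\pm1}$ one at a time by (1). A term that omits the exchange leaves the small coordinate in a position where the remaining function is supported away from zero, so that term vanishes.

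Put $j(z)=z^{-1}\bigl(G(z)f(qz),W(z)f(z)\bigr)$. By (3) and (19),
$$0=\langle Df,f\rangle-\langle f,D^\sharp f\rangle=\sum_{0<|z|<\varepsilon}\bigl(j(z/q)-j(z)\bigr).$$
In each class modulo $q^{\mathbb Z}$, the sum telescopes to $-\operatorname{sgn}(z)(v,F(z;x')v)$. This proves (W4).

### 5.6. Computing the weight

Let $S'$ be standard on $\mu'\sqcup\nu'$, with $n-1$ boxes and $\mu',\nu'\subseteq\lambda$. Put $x'=x(S')$.

Let $\mathcal B_+$, respectively $\mathcal B_-$, be the set of boxes $b$ that can be added to $\mu'$, respectively $\nu'$, so that the resulting coefficient $m_b=c^\lambda_{\mu\nu}$ is positive. Put $z_b=t^{c(b)}$ on $\mathcal B_+$ and $z_b=at^{c(b)}$ on $\mathcal B_-$.

The $z_b$ are distinct modulo $q^{\mathbb Z}$. For $|k|<1/h$ this holds because addable boxes of one diagram have distinct contents. Otherwise each of $\mathcal B_\pm$ has at most one element.

They are also the only classes in (W4). Indeed, if $(z,x')=x(P)$ and $z$ is small, the corresponding box holds the largest entry. Deleting it leaves the shape $\mu'\sqcup\nu'$, by part 3 of Lemma 3.

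Put $\Psi(z)=G(z)G(qz)G(q^2z)\cdots$. By (W2) and (19),
$$F_b:=F(z_b;x')=\frac{\Psi(qz_b)^\top C^\top\,W(x',z_b)\,C\,\Psi(qz_b)}{|z_b|\prod_{j\ge1}p(q^jz_b)\,r(q^jz_b)}.\tag{20}$$
By Lemma 3, the denominator is finite and nonzero, and $\Psi(qz_b)$ is invertible. By (18), $F_b$ has the known range
$$K_b=\Psi(qz_b)^\top C^\top\mathcal N(x',z_b),\qquad \dim K_b=m_b.$$

**Lemma 5.** The spaces $K_b$, $b\in\mathcal B_-$, are linearly independent.

*Proof.* Extend scalars to $\mathbb C$ bilinearly. Let $H_0=\langle T_1,\dots,T_{n-2}\rangle$ and $H_1=\langle T_2,\dots,T_{n-1}\rangle$. Define
$$N_0=\{w:\ f\mapsto(f(x',z),w)\text{ kills }H_0p(X_1)M\},$$
$$N_1=\{w:\ f\mapsto(f(z,x'),w)\text{ kills }H_1p(X_2)M\}.$$
These spaces do not depend on $z$, and applying $\omega$ shows that $N_1=C^\top N_0$. By (17) in $n-1$ variables and Pieri's rule, their dimension $d$ is the coefficient of the Schur function $s_\lambda$ in $s_{\mu'}s_{\nu'}s_{(1)}$. Thus
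$$d=\sum_{b\in\mathcal B_+}m_b=\sum_{b\in\mathcal B_-}m_b.\tag{21}$$

We use the operator $\sigma p(X)$, an idea modelled on Kang and Kashiwara's treatment of cyclotomic induction [10]. Put $\varphi_i=T_i-\delta X_{i+1}/(X_{i+1}-X_i)$, so that $(\varphi_if)(x)=R_i(x_i,x_{i+1})f(s_ix)$. Expanding from the right gives
$$\varphi_{n-1}\cdots\varphi_1=\sum_u\Bigl(\prod_{j\notin u}\frac{-\delta X_n}{X_n-X_j}\Bigr)T_u,$$
where $T_u$ runs over the subwords of $\sigma$.

If a subword omits $T_j$, its letters of index greater than $j$ commute with its other letters and with $X$. So $T_up(X)M\subseteq H_0p(X)M$ for every proper subword. Hence, for $w\in N_0$,
$$\bigl((\sigma p(X)f)(x',z),w\bigr)=\bigl(f(z,x'),Q(z)C^\top w\bigr),\tag{22}$$
where, as a map on $N_1$,
$$Q(z)=p(z)\overline R(z)^\top(C^\top)^{-1}=p(z)r(z)\bigl(G(z)^\top\bigr)^{-1}.$$
This map has three properties.

* It is a quadratic polynomial with injective leading coefficient, and $Q(0)=1$. Indeed, the left side of (22) is polynomial in $z$, and $\overline R(\infty)$ is invertible.
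* It preserves $N_1$. This follows from (22) and $\sigma p(X_1)H_1p(X_2)M\subseteq H_0p(X_1)M$. The inclusion holds because $\sigma H_1=H_0\sigma$, the generator $T_1$ commutes with $p(X_1)p(X_2)$, and $H_1$ commutes with $X_1$.
* Its kernel is $C^\top\mathcal N(x',z)$. Indeed, $H=\sum_{j=0}^{n-1}T_j\cdots T_1H_1$, so $Hp(X)M=H_0p(X)M+\sigma p(X)M$.

By (21), the nullities of $Q$ at the $z_b$ sum to $2d=\deg\det Q$. So each nullity equals the order of the corresponding zero of $\det Q$. Therefore $Q^{-1}$ has only simple poles, at the $z_b$.

Consider the entire function $\Xi(z)=Q(z)Q(qz)Q(q^2z)\cdots$. At any point at most one factor is singular. So $\Xi^{-1}$ has only simple poles, at the points $q^{-j}z_b$ with $j\ge0$. The residue there has range in
$$\ker\Xi(q^{-j}z_b)=\Xi(qz_b)^{-1}\ker Q(z_b)=K_b.$$

Suppose a linear form $\ell$ on $N_1$ kills every $K_b$, $b\in\mathcal B_+\cup\mathcal B_-$. Then $g(z)=\ell\circ\Xi(z)^{-1}$ is entire and satisfies $g(z)=g(qz)Q(z)^{-1}$. Since $Q(z)^{-1}\to0$ at infinity, $g$ is bounded and tends to zero there. Liouville's theorem gives $\ell=g(0)=0$. So the $K_b$ together span $N_1$.

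The range of a sum of positive semidefinite matrices is the sum of their ranges. Thus (W4) gives $\sum_{\mathcal B_-}K_b=\sum_{\mathcal B_+}K_b$, and both sums equal $N_1$. By (21), they are direct. ∎

For $b\in\mathcal B_-$, let $\operatorname{pr}_b$ be a projection of $V$ onto $K_b$ that kills the other $K_{b'}$ with $b'\in\mathcal B_-$. Then (W4) becomes
$$F_b=\operatorname{pr}_b\sum_{b'\in\mathcal B_+}F_{b'}.\tag{23}$$

The weight is now computed by induction on $|\nu|$.

1. Within one shape $\mu\sqcup\nu$, the weight at one standard tableau gives all the others by (W1) and (W2). Standard tableaux are connected by transpositions that keep them standard, and every tableau is reached from its predecessor.
2. For $\nu=\varnothing$, start from (W3).
3. For $\nu\ne\varnothing$, choose a standard $S$ whose entry $n$ lies in a box $b$ of $\nu$, and delete it to get $S'$. The right side of (23) involves only shapes whose second diagram has $|\nu|-1$ boxes. So (23) gives $F_b$, and (20) gives $W(x(S))$.

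This completes the proof of Theorem 2. ∎

## 6. Recovering the Baker–Forrester theorem

Let $\lambda=(n)$, so that $V=\mathbb R$ and $\tau_i=t^{1/2}$. Every nonzero $k>-1/n$ is admissible.

Our $D_i$ are then the $q$-Dunkl operators of [2], and $U^{(a)}_\kappa=\mathcal EP_\kappa$ by [2, §3.1]. The Macdonald polynomials $P_\kappa$ are joint eigenfunctions of the symmetric polynomials in the $Y_i$, with distinct eigenvalues. So the $U^{(a)}_\kappa$ are orthogonal for $\langle\,,\rangle$.

For a positive integer $k$, the Jackson weight of [2] is a constant multiple of
$$w(x)=\prod_i|x_i|\,(qx_i;q)_\infty(qx_i/a;q)_\infty\prod_{i<j}\ \prod_{m=1-k}^{k}(x_i-q^mx_j),\qquad x_i\in\{1,a\}q^{\mathbb Z_{\geq0}}.$$
It is nonzero exactly on $\Lambda$, where
$$\frac{w(s_ix)}{w(x)}=\frac{x_{i+1}-tx_i}{tx_{i+1}-x_i},\qquad \frac{w(x^+)}{w(x)}=\frac{qt^{n-1}}{p(qx_n)}.$$
These are (W1) and (W2). Rule (W4) holds because the formula for $w(x)/|x_1|$ is continuous at $x_1=0$. By Section 5.6, $w$ is proportional to $W$, which gives the orthogonality theorem of [2]. Finally, (W3) becomes its $q$-Mehta integral, in the form
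$$\sum_xw(x)=w(1,t,\dots,t^{n-1})\prod_{j=0}^{n-1}(at^{-j};q)_\infty.$$

The passage from a graded form to a Gaussian form by an exponential of Dunkl operators, used in Section 4.2, is modelled on the case $q=1$; see [8, 9].

## References

1. S. Ariki and K. Koike, *A Hecke algebra of $(\mathbb Z/r\mathbb Z)\wr S_n$ and construction of its irreducible representations*, Adv. Math. 106 (1994); S. Ariki, *On the semi-simplicity of the Hecke algebra of $(\mathbb Z/r\mathbb Z)\wr S_n$*, J. Algebra 169 (1994).
2. T. H. Baker and P. J. Forrester, *Multivariable Al-Salam & Carlitz polynomials associated with the type A q-Dunkl kernel*, arXiv:q-alg/9706006.
3. T. H. Baker and P. J. Forrester, *Isomorphisms of type A affine Hecke algebras and multivariable orthogonal polynomials*, arXiv:q-alg/9710036.
4. S.-S. Byun and P. J. Forrester, *On the superintegrability of the Gaussian β ensemble and its (q,t) generalisation*, arXiv:2505.12927.
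5. C. F. Dunkl, *Vector polynomials and a matrix weight associated to dihedral groups*, SIGMA 10 (2014), 044.
6. C. F. Dunkl, *A positive-definite inner product for vector-valued Macdonald polynomials*, Sém. Lothar. Combin. 80 (2019), B80a.
7. C. F. Dunkl and J.-G. Luque, *Vector valued Macdonald polynomials*, Sém. Lothar. Combin. 66 (2012), B66b.
8. C. F. Dunkl, *Integral kernels with reflection group invariance*, Canad. J. Math. 43 (1991).
9. P. Etingof and E. Stoica, with an appendix by S. Griffeth, *Unitary representations of rational Cherednik algebras*, Represent. Theory 13 (2009).
10. S.-J. Kang and M. Kashiwara, *Categorification of highest weight modules via Khovanov–Lauda–Rouquier algebras*, Invent. Math. 190 (2012).
11. I. G. Macdonald, *Affine Hecke Algebras and Orthogonal Polynomials*, Cambridge University Press, 2003.
12. G. Olshanski, *Macdonald-level extension of beta ensembles and large-N limit transition*, arXiv:2007.06264.
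13. S. Shelley-Abrahamson, *The Dunkl weight function for rational Cherednik algebras*, arXiv:1803.00440.
14. J. V. Stokman, *Multivariable big and little q-Jacobi polynomials*, SIAM J. Math. Anal. 28 (1997); *On BC type basic hypergeometric orthogonal polynomials*, arXiv:q-alg/9707005.
15. T. Suzuki and M. Vazirani, *Tableaux on periodic skew diagrams and irreducible representations of the double affine Hecke algebra of type A*, Int. Math. Res. Not. (2005).
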